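\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Genus distributions of series-parallel graphs can be log-convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Robbins and Tucker conjectured that the numbers of embeddings of a graph, counted by genus, form a log-concave sequence. Mohar disproved this with $4$-connected graphs. We settle the conjecture for series-parallel graphs and for outerplanar graphs. It fails in both classes, already for graphs of degree three.

Our main result is that every finite sequence of powers of two is a scaling limit of entire genus distributions of cubic series-parallel graphs. Consequently, log-concavity can fail at any prescribed set of indices, and a genus distribution can be strictly log-convex from its first term to its last.

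For cubic outerplanar graphs, we show that log-concavity can fail at arbitrarily many consecutive indices. We also use interlacing to prove that the genus polynomial has only real roots when the weak dual is a caterpillar, and we give a converse.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph, with multiple edges allowed. A \emph{rotation system} of $G$ assigns to each vertex a cyclic order of the edge ends at that vertex. It determines a cellular embedding of $G$ in a closed oriented surface. Let $g_j(G)$ be the number of rotation systems whose surface has genus $j$. The sequence $g_0(G),g_1(G),\dotsc$ is the \emph{genus distribution} of $G$ \cite{GF}, and
\[
\Gamma_G(x)=\sum_{j\ge 0} g_j(G)\,x^j
\]
is its \emph{genus polynomial}.

In 1989, Gross, Robbins and Tucker \cite{GRT} conjectured that every genus distribution is log-concave, that is,
\begin{equation}
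g_j(G)^2\ \ge\ g_{j-1}(G)\,g_{j+1}(G)\qquad\text{for all } j\ge 1.
\label{eq:lc}
\end{equation}
This holds for many recursively defined families (see \cite{FGS,GRT,GMTW}). Stahl \cite{Stahl} conjectured that $\Gamma_G(x)$ even has only real roots, which is false \cite{CL}. Inequality \eqref{eq:lc} itself was disproved in 2024 by Mohar \cite{Mohar24}, whose examples are $4$-connected and violate it at several indices.

These examples do not decide the conjecture for the classes in which recursive methods work best. A graph is \emph{series-parallel} if it has no $K_4$ minor. It is \emph{outerplanar} if it has a plane drawing with all vertices on the outer face. Every outerplanar graph is series-parallel. Recurrences for the genus distributions of cubic outerplanar graphs were found by Gross \cite{Gross}, and for cubic series-parallel graphs by Gross, Kotrb\v{c}\'{\i}k and Sun \cite{GKS}. We know of no earlier counterexample to \eqref{eq:lc} in either class.

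\medskip
Our main result shows that, after rescaling, the genus distribution of a cubic series-parallel graph can have almost any shape.

\begin{thm}
\label{thm:main}
Let $m\ge 2$, and let $b_0=0,b_1,\dotsc,b_m$ be any integers. There are $2$-connected cubic series-parallel graphs $G_N$, defined for all large $N$, such that $\Gamma_{G_N}(x)$ has degree $m$ and
\[
\lim_{N\to\infty}\ \frac{g_j(G_N)}{4^{Nj}\,g_0(G_N)}\ =\ 2^{b_j}\qquad\text{for } 0\le j\le m.
\]
\end{thm}

In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}. We express the genus as a rank over $\F$ and determine how this rank changes when edges are replaced by long strings of digons.

In Section~\ref{sec:applications}, we deduce that \eqref{eq:lc} can fail at exactly a prescribed set of indices, and by an arbitrarily large factor. We also show that the roots of these genus polynomials meet every open sector of the complex plane.

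In Section~\ref{sec:outer}, we turn to cubic outerplanar graphs. A refinement of the genus polynomial into two parts satisfies a recurrence along the weak dual tree. The recurrence yields counterexamples to \eqref{eq:lc} in this class too (Theorem~\ref{thm:outer}). Along a path it preserves interlacing, which leads to a criterion for real-rootedness (Theorem~\ref{thm:real}).

\section{The main result}
\label{sec:main}

In this section, $G$ is a $2$-connected loopless cubic graph with a fixed plane drawing. Every face is then bounded by a cycle, and the three faces at any vertex are distinct. Let $\Phi$ be the set of bounded faces, and let $\{\varepsilon_f\}_{f\in\Phi}$ be the standard basis of $\F^{\Phi}$.

\subsection{A rank formula for the genus}

A vertex of degree three has two possible rotations. We may therefore identify a rotation system with the set $U\subseteq V(G)$ of vertices at which it differs from the plane drawing. Define a symmetric $\Phi\times\Phi$ matrix $M_U$ over $\F$, with zero diagonal, by
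\[
M_U(f,f')=|U\cap V(f)\cap V(f')| \bmod 2 \qquad (f\ne f').
\]
The following lemma is a form of Mohar's overlap matrix theorem \cite{Mohar89}, with face boundaries in place of fundamental cycles. That theorem was applied to embedding distributions by Chen, Gross and Rieper \cite{CGR}.

\begin{lem}
\label{lem:rank}
The rotation system $U$ has genus $\frac12\rank M_U$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a regular neighborhood of $G$ in the surface determined by $U$. It has the same genus as that surface, and the intersection form on $H_1(\Sigma;\F)$ has rank twice this genus. Since $\Sigma$ deformation retracts onto $G$, the boundary cycles of the faces in $\Phi$ form a basis of $H_1(\Sigma;\F)$. It suffices to show that $M_U$ is the matrix of the form in this basis.

The diagonal entries vanish because $\Sigma$ is orientable. Let $f\neq f'$. At each common vertex, the boundary cycles of $f$ and $f'$ share exactly one edge. Hence they meet in a set of pairwise disjoint edges.

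Let $uv$ be one of these edges. A small neighborhood of $uv$ in $\Sigma$ is a disk, and each of the two cycles passes through it once. This gives four points on the boundary of the disk, two near $u$ and two near $v$. For the plane rotations, the two points of $f$ do not alternate with those of $f'$. Reversing the rotation at $u$ exchanges the two points near $u$, and so changes whether the pairs alternate. The same holds at $v$. Thus the disk contributes $|U\cap\{u,v\}|$, modulo $2$, to the intersection number. Summing over the common edges gives $M_U(f,f')$.
\end{proof}

\subsection{Strings of digons}

Let $\kk=(k_e)_{e\in E(G)}$ be a vector of nonnegative integers. For each edge $e$, subdivide $e$ into a path with $2k_e+1$ edges, and double the second, fourth, \dots, $(2k_e)$th edge of this path. The result is a $2$-connected plane cubic graph $G(\kk)$ with $k_e$ new digon faces along $e$. The same operation, applied to a cycle, gives the necklaces of Gross, Klein and Rieper \cite{GKR}.

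For an edge $e$ of $G$ lying between faces $f$ and $f'$, put
\[
v_e=\varepsilon_f+\varepsilon_{f'}\in\F^{\Phi},
\]
where $\varepsilon_f=0$ if $f$ is the outer face. For $B\subseteq E(G)$, let $r(B)$ be the rank of $\{v_e \mid e\in B\}$, and let
\[
Z_B=\{\xi\in\F^{\Phi}\mid \xi\cdot v_e=0\ \text{for all } e\in B\}.
\]
Let $\gamma(U,B)$ be half the rank of the restriction of the bilinear form $M_U$ to $Z_B$.

\begin{lem}
\label{lem:digons}
With $|\kk|=\sum_e k_e$, we have
\begin{equation}
\Gamma_{G(\kk)}(x)\ =\ 2^{|\kk|}\sum_{B\subseteq E(G)} x^{r(B)}\prod_{e\in B}\left(2^{k_e}-1\right)\sum_{U\subseteq V(G)}x^{\gamma(U,B)}.
\label{eq:digons}
\end{equation}
\end{lem}

\begin{proof}
Let $U'\subseteq V(G(\kk))$ and $U=U'\cap V(G)$. Call a new digon \emph{odd} if exactly one of its two vertices is in $U'$. Let $B$ be the set of edges of $G$ that carry an odd digon. Each digon is odd for two of the four choices at its vertices. Hence a given pair $(U,B)$ arises from exactly $2^{|\kk|}\prod_{e\in B}(2^{k_e}-1)$ sets $U'$. We must show that each of them has genus $r(B)+\gamma(U,B)$.

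If a digon $\delta$ lies along an edge between faces $f$ and $f'$, then both vertices of $\delta$ lie on the three faces $\delta$, $f$ and $f'$. Listing the old faces first, we get
\[
M_{U'}=\begin{pmatrix} M_U+D & C\\ C^{T} & 0\end{pmatrix}.
\]
The column of $C$ belonging to a digon along $e$ is $v_e$ if the digon is odd, and is zero otherwise. So $\rank C=r(B)$ and $\ker C^T=Z_B$.

The form $D$ is a sum of terms $(\xi,\eta)\mapsto\xi_f\eta_{f'}+\xi_{f'}\eta_f$, one for each odd digon lying between two bounded faces $f,f'$. For such a digon and for $\xi,\eta\in Z_B$, we have $\xi_f=\xi_{f'}$ and $\eta_f=\eta_{f'}$. Therefore $D$ vanishes on $Z_B$.

Now change bases in the two blocks so that $C$ becomes an identity matrix of order $r(B)$ bordered by zeros. Use this identity matrix and its transpose to clear the first $r(B)$ rows and columns of the upper left block. What remains of that block is the restriction of $M_U+D$ to $\ker C^T$. Thus
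\[
\rank M_{U'}=2r(B)+2\gamma(U,B),
\]
and Lemma~\ref{lem:rank} completes the proof.
\end{proof}

\begin{example}
\label{ex:theta}
Let $G$ consist of two vertices joined by three edges, and write $s_i=2^{k_i}-1$. Here $r(B)=\min(|B|,2)$, and $\gamma(U,B)=0$ unless $B=\emptyset$ and $|U|=1$. So
\[
\Gamma_{G(\kk)}(x)=2^{|\kk|}\Big(2+\big(2+4(s_1+s_2+s_3)\big)x+4(s_1s_2+s_1s_3+s_2s_3+s_1s_2s_3)x^2\Big).
\]
For $\kk=(4,4,5)$, the graph has $28$ vertices and genus polynomial
\[
2^{13}\left(2+246x+32520x^2\right).
\]
Since $246^2=60516<65040=2\cdot 32520$, it violates \eqref{eq:lc}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $L$ be the \emph{closed-end ladder} formed by a circle and $m-1$ disjoint parallel chords. It is a cubic outerplanar graph with $2m-2$ vertices. Number its bounded faces $1,\dotsc,m$ in order. For $1\le i\le m$, choose an edge $p_i$ of the circle on face $i$. For $2\le i\le m$, let $q_i$ be the chord between faces $i-1$ and $i$. Then
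\[
v_{p_i}=\varepsilon_i,\qquad v_{q_i}=\varepsilon_{i-1}+\varepsilon_i .
\]
Set $B_0=\emptyset$ and $B_j=\{p_1,\dotsc,p_j,q_2,\dotsc,q_j\}$ for $1\le j\le m$. For $B\subseteq B_m$, let $w(B)$ be the number of edges in $B$, with $p_1$ counted twice.

\begin{lem}
\label{lem:fan}
For $B\subseteq B_m$ we have $w(B)\le 2r(B)$. Equality holds if and only if $B$ is one of $B_0,\dotsc,B_m$. Moreover, $r(B_j)=j$.
\end{lem}

\begin{proof}
Form an auxiliary graph on $\{0,1,\dotsc,m\}$ in which $p_i$ joins $0$ to $i$, and $q_i$ joins $i-1$ to $i$. Then $r(B)$ is the number of edges in a spanning forest of the subgraph with edge set $B$. In particular, $r(B_j)=j$.

Suppose the component of $0$ in this subgraph has $t$ other vertices. The remaining components are paths, so together they have $r(B)-t$ edges, none of which is $p_1$.

If $t=0$, the component of $0$ contributes nothing to $w(B)$. If $t\geq 1$, it contains at most $t$ edges $p_i$ and at most $t-1$ edges $q_i$, so it contributes at most $2t$. It contributes exactly $2t$ if and only if its nonzero vertices are consecutive, one of them is $1$, and all possible edges are present. This means that its edge set is $B_t$.

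Hence $w(B)\le 2t+(r(B)-t)\le 2r(B)$, with equality throughout exactly when $B=B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a_i=b_i-b_{i-1}-1$ for $1\le i<m$, and $a_m=b_m-b_{m-1}$. For $N>\max_i|a_i|$, let $G_N=L(\kk)$, where
\[
k_{p_1}=2N+a_1,\qquad k_{p_i}=N+a_i,\qquad k_{q_i}=N\qquad(2\le i\le m),
\]
and $k_e=0$ for all other edges. Subdividing and doubling edges creates no $K_4$ minor, so $G_N$ is series-parallel. Every exponent in \eqref{eq:digons} satisfies
\[
r(B)+\gamma(U,B)\le r(B)+\tfrac12\big(m-r(B)\big)\le m,
\]
so $\Gamma_{G_N}(x)$ has degree at most $m$.

Substitute $x=4^{-N}y$ in \eqref{eq:digons} and divide by $2^{|\kk|}$. Only sets $B\subseteq B_m$ contribute. The term indexed by $(U,B)$ is $y^{r(B)+\gamma(U,B)}$ times
\[
(1+o(1))\ 2^{\,N\left(w(B)-2r(B)-2\gamma(U,B)\right)}\prod_{p_i\in B}2^{a_i}.
\]
The number of terms does not depend on $N$. By Lemma~\ref{lem:fan}, a term tends to zero unless $B=B_j$ for some $j$ and $\gamma(U,B_j)=0$. Therefore, coefficient by coefficient,
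\begin{equation}
\lim_{N\to\infty}2^{-|\kk|}\,\Gamma_{G_N}(4^{-N}y)=\sum_{j=0}^m 2^{a_1+\dotsb+a_j}\,u_j\,y^j,
\label{eq:limit}
\end{equation}
where $u_j$ is the number of sets $U\subseteq V(L)$ with $\gamma(U,B_j)=0$.

The space $Z_{B_j}$ is spanned by $\varepsilon_{j+1},\dotsc,\varepsilon_m$. So $\gamma(U,B_j)=0$ if and only if each of the chords $q_{j+2},\dotsc,q_m$ has an even number of ends in $U$. There are $\max(m-j-1,0)$ such chords, and they are disjoint. This gives $u_j/u_0=2^{\min(j,m-1)}$. By the choice of the $a_i$,
\[
2^{a_1+\dotsb+a_j}\,u_j/u_0=2^{b_j}.
\]
The stated limits now follow from \eqref{eq:limit}. In particular, $g_m(G_N)>0$ for large $N$, so the degree is exactly $m$.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Prescribed failures of log-concavity}

We first show that the inequalities \eqref{eq:lc} can be made to hold or fail independently of one another.

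\begin{cor}
\label{cor:pattern}
Let $m\ge2$, $J\subseteq\{1,\dotsc,m-1\}$ and $K>1$. There is a $2$-connected cubic series-parallel graph whose genus polynomial $\sum_j g_jx^j$ has degree $m$ and satisfies, for $1\le j\le m-1$,
\[
g_{j-1}g_{j+1}>K g_j^2\quad\text{if } j\in J,\qquad\qquad g_j^2>Kg_{j-1}g_{j+1}\quad\text{if } j\notin J.
\]
In particular, there are strictly log-convex genus distributions of every length at least three.
\end{cor}

\begin{proof}
Choose an integer $c$ with $2^c>K$. Set $b_0=b_1=0$, and define the remaining $b_j$ by requiring $b_{j-1}-2b_j+b_{j+1}$ to be $c$ for $j\in J$ and $-c$ for $j\notin J$. The ratio $g_{j-1}g_{j+1}/g_j^2$ is unchanged by the rescaling in Theorem~\ref{thm:main}. For the graphs $G_N$ it therefore tends to $2^{c}$ or $2^{-c}$, respectively.
\end{proof}

\subsection{Roots of genus polynomials}

Stahl's conjecture would have placed all roots on the negative real axis. Theorem~\ref{thm:main} shows that they avoid no sector at all.

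\begin{cor}
The arguments of the roots of genus polynomials of cubic series-parallel graphs are dense in $[0,2\pi]$.
\end{cor}

\begin{proof}
Take all $b_j=0$. Then $\Gamma_{G_N}(4^{-N}y)/g_0(G_N)$ tends to $1+y+\dotsb+y^m$, so its roots tend to the $(m+1)$st roots of unity other than $1$. Multiplication by $4^{-N}$ preserves arguments, and $m$ is arbitrary.
\end{proof}

\begin{rem}
Cubic series-parallel graphs cannot be simple, since every simple graph of minimum degree three has a $K_4$ minor. However, subdividing an edge does not change the genus distribution. The results above therefore hold for simple series-parallel graphs of maximum degree three and arbitrarily large girth.
\end{rem}

\section{Outerplanar graphs}
\label{sec:outer}

Putting digons on the chords of $L$ destroys outerplanarity, so this class needs another construction.

A $2$-connected cubic outerplanar graph $G$ consists of a cycle and a noncrossing perfect matching of chords. Its \emph{weak dual} is the tree $T$ with one vertex for each bounded face and one edge for each chord. Every tree with at least one edge occurs in this way: take a $2d$-gon for each vertex of degree $d$, and glue the polygons along alternate sides as the tree prescribes.

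\subsection{A recurrence for the genus polynomial}

For $F\subseteq E(T)$, let $\nu(F)$ be the size of a maximum matching in $F$, and put
\[
P_T(x)=\sum_{F\subseteq E(T)}x^{\nu(F)}.
\]

\begin{lem}
\label{lem:tree}
If $G$ has weak dual $T$, then $\Gamma_G(x)=2^{|E(T)|}P_T(x)$.
\end{lem}

\begin{proof}
Given $U\subseteq V(G)$, let $F\subseteq E(T)$ correspond to the chords with exactly one end in $U$. Each $F$ arises from $2^{|E(T)|}$ sets $U$, and $M_U$ is the adjacency matrix of the forest $F$. Deleting a leaf together with its neighbor lowers the rank of the adjacency matrix by two and the matching number by one. By induction, $\rank M_U=2\nu(F)$. Now apply Lemma~\ref{lem:rank}.
\end{proof}

Choose a root of $T$. Call it \emph{free} in $F$ if some maximum matching of $F$ does not cover it. Write
\[
P_T(x)=R_T(x)+S_T(x),
\]
where $R_T$ collects the sets $F$ in which the root is free and $S_T$ collects the others. For a single vertex, $(R_T,S_T)=(1,0)$. These polynomials play the role of the partial genus distributions used in \cite{FGS,Gross}.

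\begin{lem}
\label{lem:rec}
Let $T_1,\dotsc,T_d$ be the subtrees rooted at the children of the root of $T$. Then
\[
R_T=\prod_{i=1}^d\left(R_{T_i}+2S_{T_i}\right),\qquad
S_T=x\left(2^d\prod_{i=1}^d\left(R_{T_i}+S_{T_i}\right)-R_T\right).
\]
\end{lem}

\begin{proof}
Let $F_i=F\cap E(T_i)$. A largest matching that avoids the root has size $\sum_i\nu(F_i)$. A larger matching exists if and only if, for some $i$, the edge from the root to its $i$th child is in $F$ and that child is free in $F_i$. In this case $\nu(F)=1+\sum_i\nu(F_i)$ and the root is not free. Otherwise $\nu(F)=\sum_i\nu(F_i)$ and the root is free.

So the root is free exactly when all edges to free children are absent, while the edges to the other children are arbitrary. This gives the first formula. The remaining sets $F$ give the second.
\end{proof}

\subsection{Failure of log-concavity}

\begin{thm}
\label{thm:outer}
For every $h\ge 0$, there is a $2$-connected cubic outerplanar graph that violates \eqref{eq:lc} at $2h+1$ consecutive indices.
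\end{thm}

\begin{proof}
Let $T$ have a root with $2n$ children, each of which has $n$ children that are leaves. Put $s=2^n-1$. By Lemma~\ref{lem:rec}, each child of the root has $(R,S)=(1,sx)$. A second application gives
\[
P_T(x)=(1+2sx)^{2n}+x\left((2+2sx)^{2n}-(1+2sx)^{2n}\right).
\]
For $1\le j\le 2n$, the coefficient of $x^j$ is
\[
c_j=(2s)^j\left(\binom{2n}{j}+\binom{2n}{j-1}\frac{2^{2n-j+1}-1}{2s}\right).
\]
Fix an integer $i$ and let $n\to\infty$. Then $\binom{2n}{n+i}/\binom{2n}{n}\to1$ and $(2^{n-i+1}-1)/(2s)\to2^{-i}$. Hence
\[
\frac{c_{n+i}}{(2s)^{n+i}\binom{2n}{n}}\ \longrightarrow\ 1+2^{-i}.
\]
Writing $u=2^{-i}$, we obtain
\[
\frac{c_{n+i-1}\,c_{n+i+1}}{c_{n+i}^2}\ \longrightarrow\ \frac{(1+2u)(1+u/2)}{(1+u)^2}=1+\frac{u}{2(1+u)^2}>1 .
\]
For large $n$, the ratio on the left exceeds $1$ for all $i$ with $|i|\le h$. The theorem follows from Lemma~\ref{lem:tree}.
\end{proof}

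Subdividing the outer edges turns these examples into simple outerplanar graphs.

\begin{rem}
Theorem~\ref{thm:main} itself does not extend to cubic outerplanar graphs, because their genus distributions satisfy $g_0\,g_{i+j}\le g_i\,g_j$. To see this, let $\nu(F)=i+j$. By K\H{o}nig's theorem, $F$ has a vertex cover of size $i+j$. Choose $i$ vertices of this cover, let $F_1$ be the set of edges of $F$ meeting them, and let $F_2=F\setminus F_1$. Then $\nu(F_1)\le i$ and $\nu(F_2)\le j$. Both are equalities, since $\nu(F)\le\nu(F_1)+\nu(F_2)$. The map $F\mapsto(F_1,F_2)$ is injective and $P_T(0)=1$, so the inequality follows from Lemma~\ref{lem:tree}.
\end{rem}

\subsection{Interlacing and real roots}

Let $f$ and $g$ be nonzero real-rooted polynomials with nonnegative coefficients, with roots $\rho_1\ge\rho_2\ge\dotsb$ and $\sigma_1\ge\sigma_2\ge\dotsb$, respectively. We write $f\preceq g$, and say that $f$ \emph{interlaces} $g$, if $\deg f\le\deg g\le\deg f+1$ and
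\[
\sigma_1\ge\rho_1\ge\sigma_2\ge\rho_2\ge\dotsb .
\]
Since all the roots are nonpositive,
\begin{equation}
f\preceq g\quad\text{implies}\quad g\preceq xf.
\label{eq:shift}
\end{equation}
We also need the following special case of a result of Haglund, Ono and Wagner. A derivation from compatible polynomials is given by Savage and Visontai \cite[Section~2.4]{SV}.

\begin{lem}[Lemma 8 in \cite{HOW}]
\label{lem:HOW}
Let $f\preceq g$. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be nonzero pairs of nonnegative numbers with $\alpha\beta'\ge\alpha'\beta$. Then $\alpha f+\beta g\preceq\alpha' f+\beta' g$. In particular, both combinations have only real roots.
\end{lem}

For a tree $H$, let $\mathcal{O}(H)$ be the class of $2$-connected cubic outerplanar graphs whose weak dual is obtained from $H$ by attaching some number $\ell_v\geq0$ of new leaves to each vertex $v$. When $H$ is a path, these weak duals are caterpillars. The first half of the next proof carries interlacing through a recurrence for refined polynomials, as in \cite{Stahl,SV}.

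\begin{thm}
\label{thm:real}
The genus polynomials of all graphs in $\mathcal{O}(H)$ have only real roots if and only if $H$ is a path.
\end{thm}

\begin{proof}
Let $T$ be the weak dual. By Lemma~\ref{lem:tree}, we may work with $P_T$.

Suppose first that $H$ is a path with vertices $1,\dotsc,n$. We may assume $\ell_1\ge1$. Indeed, $T$ has an edge, so if $\ell_1=0$ then $n\ge2$ and vertex $1$ can be regarded as a leaf attached to vertex $2$.

Root $T$ at $n$, and let $(R_i,S_i)$ belong to the subtree rooted at $i$. We show by induction that $R_i\preceq S_i$. This holds for $(R_1,S_1)=(1,(2^{\ell_1}-1)x)$. With $c=2^{\ell_{i+1}+1}\ge2$, Lemma~\ref{lem:rec} gives
\[
R_{i+1}=R_i+2S_i,\qquad S_{i+1}=x\big((c-1)R_i+(c-2)S_i\big).
\]
If $R_i\preceq S_i$, then Lemma~\ref{lem:HOW} yields $(c-1)R_i+(c-2)S_i\preceq R_i+2S_i$, because $2(c-1)\ge c-2$. By \eqref{eq:shift}, $R_{i+1}\preceq S_{i+1}$. This completes the induction, and $P_T=R_n+S_n$ has only real roots by Lemma~\ref{lem:HOW}.

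Suppose now that $H$ is not a path. Let $A$ consist of a vertex of $H$ and three of its neighbors. For large $N$, set $\ell_v=N-\deg_H v$ for $v\in A$, and $\ell_v=0$ otherwise.

For $F\subseteq E(T)$, let $Q\subseteq A$ be the set of vertices joined in $F$ to at least one new leaf. Then $\nu(F)=|Q|+\nu(F')$, where $F'$ is the set of edges of $F$ that do not meet $Q$. The number of edges of $H$ meeting $Q$ is $\sum_{v\in Q}\deg_Hv-e(Q)$, where $e(Q)$ counts the edges with both ends in $Q$. Hence
\[
P_T(x)=\sum_{Q\subseteq A}x^{|Q|}\,2^{-e(Q)}\prod_{v\in Q}\left(2^N-2^{\deg_Hv}\right)\sum_{F'\subseteq E(H-Q)}x^{\nu(F')}.
\]
It follows that
\[
\lim_{N\to\infty}P_T(2^{-N}y)=\sum_{Q\subseteq A}2^{-e(Q)}y^{|Q|}=(1+y)^3+y\left(1+\frac y2\right)^3 .
\]
This quartic does not vanish at $y=-2$, so its real roots are the zeros of
\[
y+\left(\frac{2+2y}{2+y}\right)^3 .
\]
This function has derivative at least $1$ on each of the intervals $(-\infty,-2)$ and $(-2,\infty)$. The quartic therefore has at most two real roots, counted with multiplicity, and so it has a nonreal root. By Hurwitz's theorem, $P_T$ has a nonreal root for all large $N$.
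\end{proof}

\begin{rem}
The obstruction in Theorem~\ref{thm:real} is a claw in $H$. This parallels the theorem of Chudnovsky and Seymour \cite{CS} that independence polynomials of claw-free graphs have only real roots.
\end{rem}

\begin{rem}
We have not settled the weaker question of whether every genus distribution is unimodal. The factor $4^{Nj}$ in Theorem~\ref{thm:main} makes the genus distribution of $G_N$ increasing for large $N$.
\end{rem}

\end{document}
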